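\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{restated}{Theorem \ref{thm:main} (Restated)}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\HAM}{\mathsf{HAM}}

\title{A Short Proof of the Exponential Lower Bound for\\ 2-query Relaxed Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Relaxed Locally Decodable Code (RLDC) encodes $n$ bits into $m$ bits so that any message bit can be recovered with a few queries, by a decoder that may give up if the codeword is corrupted. Block, Blocki, Cheng, Grigorescu, Li, Zheng, and Zhu proved that binary $2$-query RLDCs with perfect completeness have length $m=2^{\Omega(n)}$, even for adaptive decoders. Their proof combines a random restriction, a case analysis of the decoder's queries, and the Kerenidis--de Wolf lower bound for standard Locally Decodable Codes.

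We prove the same theorem from first principles in about two pages. The relaxed decoder becomes a standard one if we overwrite certain bits of its input by constants and ask only whether it outputs $1$. For an average message and index, this costs at most $m/n$ additional errors. A moment computation finishes the proof.
\end{abstract}

\section{Introduction}

A Locally Decodable Code (LDC) \cite{KT00} allows each bit of a message to be recovered from a few queries to a corrupted encoding. With two queries, binary LDCs must have exponential length \cite{KW04}, and no construction of polynomial length is known for any constant number of queries. Ben-Sasson, Goldreich, Harsha, Sudan, and Vadhan \cite{BGHSV06} found that the situation changes if the decoder may answer a corrupted word with a failure symbol $\bot$. Throughout, we write bits as $\pm1$ and Hamming distance as $\HAM$.

\begin{definition}\label{def:rldc}
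A code $C\colon\bits^n\to\bits^m$ is a \emph{$(q,\delta,\alpha)$-RLDC} if some randomized algorithm $\Dec(i,y)$, with outputs in $\{1,-1,\bot\}$ and at most $q$ possibly adaptive queries to $y\in\bits^m$, satisfies the following for all $x\in\bits^n$ and $i\in[n]$.
\begin{enumerate}
\item (Perfect completeness.) $\Pr[\Dec(i,C(x))=x_i]=1$.
\item (Relaxed decoding.) If $\HAM(y,C(x))\le\delta m$, then $\Pr[\Dec(i,y)\in\{x_i,\bot\}]\ge\alpha$.
\end{enumerate}
It is a \emph{$(q,\delta,\alpha)$-LDC} if some $q$-query decoder that never outputs $\bot$ satisfies the second condition.
\end{definition}

With a large constant number of queries, RLDCs of nearly linear length exist \cite{BGHSV06}. Gur and Lachish \cite{GL21} asked whether two queries still force exponential length, and Block, Blocki, Cheng, Grigorescu, Li, Zheng, and Zhu \cite{BBC+26} proved that they do.

\subsection{Our Results}

We give a short proof of the theorem of Block et al.\ that relies on no earlier result about LDCs or RLDCs. It treats adaptive and non-adaptive decoders at once.

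\begin{theorem}[{\cite[Theorem 1]{BBC+26}, with explicit constants}]\label{thm:main}
Let $\delta>0$ and $0<\eps\le1/2$. Every adaptive $(2,\delta,1/2+\eps)$-RLDC $C\colon\bits^n\to\bits^m$ has $m\ge 2^{\delta^2\eps^2n/50-3}$. In particular, $m=2^{\Omega_{\delta,\eps}(n)}$.
\end{theorem}

Block et al.\ obtain their theorem by finding inside $C$ a $(2,\delta/2,1/2+\eps)$-LDC with $n/6-O_\delta(1)$ message bits, and then applying \cite{KW04}. We do not need such a transformation, but our lemmas yield one in a single paragraph.

\begin{proposition}\label{prop:ldc}
Let $C$ be as in Theorem~\ref{thm:main}, with $n$ sufficiently large in terms of $\delta$. Then there is a $(2,\delta/2,1/2+\eps)$-LDC with at least $n/3$ message bits, all of whose codewords are codewords of $C$.
\end{proposition}

A reader who takes the bound of \cite{KW04} as known may therefore read Section~\ref{sec:ldc} in place of Section~\ref{sec:finish}. This also recovers the dependence on $\delta$ and $\eps$ implicit in \cite{BBC+26}.

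\subsection{Technical Overview}

\paragraph{The Earlier Proof.}
Block et al.\ call a codeword bit \emph{fixable} by $x_i$ if some value of $x_i$ makes it constant. They attack the decoder by corrupting all these bits towards a message with the opposite value of $x_i$. There may be too many fixable bits for this, so they first pass to a random restriction of the code. They then build a standard decoder and compare it with the relaxed one, according to which queries are fixable. We keep their idea of corrupting fixable bits, and make two changes.

\paragraph{Overwriting the Input.}
Given a received word and a guess $b$ for $x_i$, overwrite just the bits that the assumption $x_i=b$ forces. We show that, for every outcome of its coins, the relaxed decoder confirms at least one of the two guesses (Lemma~\ref{lem:confirm}). By relaxed decoding, it confirms the wrong guess with probability at most $1/2-\eps$. Testing a single guess therefore decodes $x_i$. This short argument draws on, and replaces, Claims 3 and 4 and the case analysis of Lemma 4 in \cite{BBC+26}.

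\paragraph{Counting Changed Bits.}
An overwritten bit is an error only if its value changes. For example, the AND of all message bits is fixable by every $x_i$, yet overwriting changes it for just one message. In general, a changed bit is one whose value reveals $x_i$, and a value that reveals $d$ message bits occurs with probability at most $2^{-d}$. So few bits change on average (Lemma~\ref{lem:cost}), and no restriction is needed.

\paragraph{The Lower Bound.}
We now have a standard decoder for an average message, and the remaining steps are known ones. We discard heavily used positions, following Katz and Trevisan \cite{KT00}, and bound the norm of a random signed sum of matrices. Matrix proofs of the $2$-query LDC bound appear in \cite{BRW08,Bri16}. We include all details.

\subsection{Open Questions}

Block et al.\ ask about imperfect completeness and larger alphabets, and our proof does not settle either case. Perfect completeness enters only through Lemma~\ref{lem:confirm}, which also depends on the alphabet being binary. Is there a useful version of that lemma without one of these assumptions?

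\subsection{Other Related Work}

\paragraph{From RLDCs to LDCs.}
Grigorescu, Kumar, Manohar, and Mon \cite{GKMM25} show that linear $q$-query RLDCs with error $1-\alpha<2^{-\lfloor q/2\rfloor}$ are LDCs. Cheng, Li, and Mao \cite{CLM26} use a codeword-dependent analysis to handle non-linear codes, for non-adaptive decoders with error below $2^{-q}$. For $q=2$, these results and \cite{KW04} give special cases of the exponential bound. We know of no proof of the general case other than that of \cite{BBC+26}.

\paragraph{More Queries.}
Goldberg, Gur, and Saraogi \cite{GGS26} prove $m\ge n^{1+\Omega(1/q)}$ for general $q$-query RLDCs. Gur, Minzer, Weissenberg, and Zheng \cite{GMWZ25} construct $3$-query RLDCs of length $\widetilde O(n^2)$ over a constant-size alphabet.

\section{Preliminaries}

We write $C_j(x)$ for the $j$-th bit of $C(x)$. Expectations over $x$ are uniform on $\bits^n$. The operator norm of a matrix $A$ is $\|A\|$. For symmetric $A$, it is at most the largest sum of absolute values in a row. We need a weak form of the matrix Khintchine inequality \cite{TJ74}, and recall its standard proof.

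\begin{lemma}\label{lem:moment}
Let $A_1,\dots,A_n$ be real symmetric $N\times N$ matrices of norm at most $\lambda$, and let $t\ge1$ be an integer with $N\le4^t$. Then $\E_x\|\sum_ix_iA_i\|\le2\lambda\sqrt{tn}$.
\end{lemma}

\begin{proof}
With $M=\sum_ix_iA_i$, we have
\[
(\E\|M\|)^{2t}\le\E\tr M^{2t}=\sum_{i_1,\dots,i_{2t}}\E[x_{i_1}\cdots x_{i_{2t}}]\,\tr(A_{i_1}\cdots A_{i_{2t}}).
\]
A term vanishes unless its $2t$ indices can be split into equal pairs. This leaves at most $1\cdot3\cdots(2t-1)\cdot n^t\le(tn)^t$ terms, by the AM--GM inequality. Each is at most $N\lambda^{2t}\le(2\lambda)^{2t}$.
\end{proof}

\section{The Lower Bound for 2-Query RLDCs}

Fix a $(2,\delta,1/2+\eps)$-RLDC $C$ with decoder $\Dec$. We may assume that $\Dec$ makes exactly two queries, not necessarily distinct. Then $\Dec(i,\cdot)$ is a distribution over the finitely many deterministic decision trees of depth two. By perfect completeness, each tree $T$ in its support satisfies $T(C(x))=x_i$ for all $x$. Consequently,
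\begin{equation}\label{eq:view}
\text{if $C(x)$ agrees with $z$ at the positions that $T$ reads on input $z$, then $T(z)=x_i$.}
\end{equation}

\subsection{Removing the Failure Symbol}

\begin{definition}[Overwriting]
A position $j\in[m]$ is \emph{$(i,b)$-fixed} if $C_j$ is constant on $\{x:x_i=b\}$. The word $\Phi_{i,b}(y)$ is obtained from $y\in\bits^m$ by overwriting every $(i,b)$-fixed position with its constant. The \emph{cost} of index $i$ at message $x$ is
\[
r_i(x)=\HAM\big(\Phi_{i,-x_i}(C(x)),\,C(x)\big).
\]
\end{definition}

\begin{lemma}\label{lem:confirm}
For every tree $T$ in the support of $\Dec(i,\cdot)$ and every $y\in\bits^m$, there is $b\in\bits$ such that $T(\Phi_{i,b}(y))=b$.
\end{lemma}

\begin{proof}
Write $y^b=\Phi_{i,b}(y)$. Suppose first that, for some $b$, one of the two positions that $T$ reads on $y^b$ is $(i,b)$-fixed. Call it $j$ and call the other one $k$, regardless of their order. Some message $x$ with $x_i=b$ has $C_k(x)=y^b_k$: if $k$ is $(i,b)$-fixed then every such message does, and otherwise $C_k$ takes both values on these messages. Since $j$ is $(i,b)$-fixed, also $C_j(x)=y^b_j$. So $T(y^b)=b$ by \eqref{eq:view}.

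Otherwise, $T$ reads no overwritten position on either $y^{1}$ or $y^{-1}$. Both runs then coincide with the run on $y$, which reads, say, $j$ and then $k$. As $j$ is $(i,b)$-fixed for neither $b$, for each $b$ there is a message $x^b$ with $x^b_i=b$ and $C_j(x^b)=y_j$. On both $C(x^{1})$ and $C(x^{-1})$ the tree reads $j$ and then $k$, and its two outputs differ. Hence $C_k(x^{1})\ne C_k(x^{-1})$, so $C_k(x^b)=y_k$ for some $b$. For this $b$, \eqref{eq:view} gives $T(y^b)=b$.
\end{proof}

Define a $2$-query decoder that never outputs $\bot$ by
\[
D_i(y)=\begin{cases}\phantom{-}1&\text{if }\Dec(i,\Phi_{i,1}(y))=1,\\-1&\text{otherwise.}\end{cases}
\]
Two queries suffice because the $j$-th bit of $\Phi_{i,1}(y)$ is either $y_j$ or a known constant.

\begin{lemma}\label{lem:decode}
If $\HAM(y,C(x))+r_i(x)\le\delta m$, then $\Pr[D_i(y)=x_i]\ge1/2+\eps$.
\end{lemma}

\begin{proof}
Let $b=-x_i$, and let $T$ be the random tree chosen by $\Dec(i,\cdot)$. If $D_i(y)=b$, then $T(\Phi_{i,b}(y))=b$. This holds by definition for $b=1$, and by Lemma~\ref{lem:confirm} for $b=-1$. Since $\Phi_{i,b}$ does not increase distances, the triangle inequality gives
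\[
\HAM(\Phi_{i,b}(y),C(x))\le\HAM(y,C(x))+r_i(x)\le\delta m.
\]
By relaxed decoding, $T(\Phi_{i,b}(y))=b$ has probability at most $1/2-\eps$.
\end{proof}

\begin{lemma}\label{lem:cost}
$\E_x\sum_{i=1}^nr_i(x)\le m$.
\end{lemma}

\begin{proof}
For each value $a$ taken by $C_j$, let $d_{j,a}$ be the number of message bits that are constant on the set $\{x:C_j(x)=a\}$. This set has density at most $2^{-d_{j,a}}$. If position $j$ contributes to $r_i(x)$, then no $x'$ with $x'_i=-x_i$ has $C_j(x')=C_j(x)$, so $i$ is counted by $d_{j,C_j(x)}$. Since $d2^{-d}\le1/2$ for all integers $d\ge0$,
\[
\E_x\sum_ir_i(x)\le\sum_j\E_x d_{j,C_j(x)}\le\sum_{j,a}d_{j,a}2^{-d_{j,a}}\le m.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:finish}

\begin{restated}
Every adaptive $(2,\delta,1/2+\eps)$-RLDC $C\colon\bits^n\to\bits^m$ has $m\ge2^{\delta^2\eps^2n/50-3}$.
\end{restated}

\begin{proof}
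With its coins fixed, $D_i(y)$ has the form $\frac{1+y_j}2\,g(y_k)+\frac{1-y_j}2\,h(y_\ell)$, where each of $g,h\colon\bits\to\bits$ is a monomial of degree at most one, up to sign. Averaging over the coins, and using $y_j^2=1$, gives
\[
\E[D_i(y)]=\sum_{S\subseteq[m],\,|S|\le2}a_{i,S}\prod_{j\in S}y_j,\qquad\text{where }\sum_S|a_{i,S}|\le2.
\]
Call $j$ \emph{heavy} for $i$ if $\sum_{S\ni j}|a_{i,S}|>8/(\delta m)$. These $m$ sums total at most $4$, so at most $\delta m/2$ positions are heavy for $i$. Let $p_i$ be the polynomial above with all monomials containing a heavy position deleted.

Then $p_i(C(x))=\E[D_i(y)]$, where $y$ is now $C(x)$ with its heavy positions replaced by independent uniform bits. Thus $x_i\,p_i(C(x))$ is always at least $-1\ge 2\eps-2$, and by Lemma~\ref{lem:decode} it is at least $2\eps$ when $r_i(x)\le\delta m/2$. In all cases it is at least $2\eps-4r_i(x)/(\delta m)$, so Lemma~\ref{lem:cost} gives
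\begin{equation}\label{eq:lower}
\E_x\sum_ix_i\,p_i(C(x))\ge2\eps n-\frac4\delta.
\end{equation}

To bound the same quantity from above, let $v(x)=(C(x),1,\dots,1)\in\bits^{2m}$. Define a symmetric $2m\times2m$ matrix $A_i$ as follows. Split the coefficient of $y_jy_k$ in $p_i$ evenly between entries $(j,k)$ and $(k,j)$, split the coefficient of $y_j$ evenly between entries $(j,m+j)$ and $(m+j,j)$, and set all other entries to zero. Then
\[
p_i(C(x))=a_{i,\emptyset}+v(x)^{\top}A_i\,v(x).
\]
No heavy position occurs in $p_i$, so the absolute values in each row of $A_i$ sum to at most $4/(\delta m)$, and hence $\|A_i\|\le4/(\delta m)$. Let $t=\lceil\log_4(2m)\rceil$. Using $\E x_i=0$, $\|v(x)\|^2=2m$, and Lemma~\ref{lem:moment}, we get
\begin{equation}\label{eq:upper}
\E_x\sum_ix_i\,p_i(C(x))=\E_x\,v(x)^{\top}\Big(\sum_ix_iA_i\Big)v(x)\le2m\,\E_x\Big\|\sum_ix_iA_i\Big\|\le\frac{16\sqrt{tn}}\delta.
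\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, $2\delta\eps n\le4+16\sqrt{tn}\le20\sqrt{tn}$, that is, $t\ge\delta^2\eps^2n/100$. Finally, $2m>4^{t-1}$, so $m>2^{2t-3}\ge2^{\delta^2\eps^2n/50-3}$.
\end{proof}

\subsection{A Transformation to Standard LDCs}\label{sec:ldc}

This subsection is not used in the proof above. To pass from average messages to all messages we look for a shattered set, an idea used for LDCs by Bri\"et, Dvir, and Gopi \cite{BDG19}. A family $X\subseteq\bits^n$ \emph{shatters} $I\subseteq[n]$ if every $u\in\bits^I$ extends to a member of $X$. The Sauer--Shelah lemma \cite{Sau72,She72} states that if $|X|>\sum_{s<d}\binom ns$, then $X$ shatters a set of size $d$.

\begin{proof}[Proof of Proposition~\ref{prop:ldc}]
By Lemma~\ref{lem:cost}, at least half of all messages have $\sum_ir_i(x)\le2m$. For each of them, the set $\{i:r_i(x)>\delta m/2\}$ has size at most $4/\delta$. So one such set $Z$ is shared by a family $X$ of at least $2^{n-1}/(n+1)^{4/\delta}$ messages. Since $\sum_{s\le0.4n}\binom ns\le2^{0.98n}$, for large $n$ this family shatters a set of size at least $0.4n$. Removing $Z$ leaves a shattered set $I$ with $|I|\ge n/3$. For each $u\in\bits^I$ choose an extension $x^u\in X$. Then $r_i(x^u)\le\delta m/2$ for all $u$ and all $i\in I$. By Lemma~\ref{lem:decode}, the code $u\mapsto C(x^u)$ with decoders $(D_i)_{i\in I}$ is a $(2,\delta/2,1/2+\eps)$-LDC.
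\end{proof}

\end{document}
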